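\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}

\title[The $L^2$ Distance Separates Riemannian Metrics]{A Short Proof
  that the $L^2$ Distance Separates Riemannian Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of Clarke's theorem that the $L^2$ distance
  between two distinct Riemannian metrics on a closed manifold is
  positive.  Averaging a bump function over the graph of a metric
  defines a Lipschitz function on the manifold of metrics, and these
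  functions separate points.  The argument uses neither volume
  estimates nor distance functions on the fibers.  In addition, we
  give an explicit lower bound for the distance in terms of weighted
  volumes.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $M$ be a closed manifold, and let $\M$ be the Fr\'echet manifold
of its smooth Riemannian metrics.  This paper concerns the distance
function $d$ of the \emph{$L^2$ metric} on $\M$, whose definition is
recalled in Section~\ref{sec:preliminaries}.  Our purpose is to
simplify the proof of the following result of Clarke
\cite[Thm.~18]{clarke-metric}.

\begin{thm*}
  The $L^2$ distance $d$ makes $\M$ into a metric space.
\end{thm*}

The content of the theorem is that $d(g_0,g_1)>0$ whenever $g_0 \neq
g_1$.  This requires proof because the $L^2$ metric is only a weak
Riemannian metric, and Michor and Mumford
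\cite{mm-vanishing,mm-curves} have shown that the distance function of
such a metric can vanish identically.

The study of the $L^2$ metric goes back to DeWitt \cite{dewitt} and
Ebin \cite{ebin}.  Its geodesics and curvature were computed by Freed
and Groisser \cite{freed-groisser} and by Gil-Medrano and Michor
\cite{gil-medrano-michor}.  The theorem above is the starting point
for its metric geometry, including the description of the completion
of $\M$ in \cite{clarke-completion}.

Clarke gave two proofs.  Both put a Riemannian distance on the cone of
scalar products at each point $x \in M$ and integrate these distances
over $M$.  The first \cite[\S 4]{clarke-metric} compares the integral
with $d$ by controlling the total volume along nearly minimizing
paths.  The second \cite[Thm.~2.1]{clarke-cat0} is much shorter, and
is the simplest earlier proof we know.  It parametrizes a path with
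constant speed, applies Fubini's theorem to the energy, and compares
energy with length in each fiber.  The result is
\begin{equation}\label{eq:clarke}
  d(g_0,g_1)^2 \geq \int_M d_x\bigl(g_0(x),g_1(x)\bigr)^2 \, d\mu(x),
\end{equation}
where $d_x$ is the distance on the fiber over $x$ and $\mu$ is a
reference volume.  The theorem then follows from its
finite-dimensional counterpart, applied to each $d_x$, together with
the measurability of the integrand.  Fiber distances are likewise used
to prove the analogous theorems for spaces of one-forms
\cite[Thm.~4.5]{bkps}, \cite[\S 4.2]{su}.  Equality in fact holds in
\eqref{eq:clarke} \cite[Thm.~3.8]{clarke-cat0}, and Cavallucci's short
treatment of the completion \cite{cavallucci} takes this as an input.

We dispense with the fiber distances altogether.  Two distinct metrics
have distinct graphs in the finite-dimensional bundle of scalar
products over $M$, so some bump function on this bundle vanishes on
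one graph but not on the other.  The average of the bump function over
the graph of $g$ is then a real function of $g$ that tells the two
metrics apart, and a one-line estimate shows that it is Lipschitz.  No
path is reparametrized, no energy or fiberwise infimum appears, and
every integrand is visibly continuous.  The finite-dimensional theorem
is not used either.  It is the special case of the argument in which
the base is a point (Remark~\ref{rmk:general}).  We obtain the full
theorem in this way, though not the finer inequality
\eqref{eq:clarke}.

The two ingredients are familiar.  Bounding a distance from below by
means of a Lipschitz function is a standard device.  For weak
Riemannian metrics it was applied to the square root of the volume by
Michor and Mumford \cite[\S 3.3]{mm-vanishing} and, following them, by
Clarke \cite[\S 4.1]{clarke-metric}.  Recording a map by the integrals
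of test functions over its graph is the idea behind Young measures
\cite{young}.  Our observation is that together they prove the theorem
at once.

Section~\ref{sec:preliminaries} contains the definitions, and
Section~\ref{sec:proof} contains the whole proof.  In
Section~\ref{sec:explicit}, which is not needed for the theorem, we
extend Clarke's volume estimate to an explicit lower bound for the
distance between any two distinct metrics.

\section{The Manifold of Riemannian Metrics}\label{sec:preliminaries}

Our setting is that of \cite[\S 2]{clarke-metric} and \cite[\S
2]{clarke-cat0}.  We work with densities in place of volume forms, so
$M$ need not be orientable.  (The nonorientable case can also be
reduced to the orientable one by passing to a double cover \cite[\S
3]{mio}.)

\subsection{The $L^2$ Metric}\label{sec:l2}

Let $M$ be a closed smooth manifold of dimension $n \geq 1$.  The
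positive-definite tensors form an open subset $E$ of the total space
of $S^2T^*M$, so $E$ is a finite-dimensional manifold.  A Riemannian
metric is a smooth section $g : M \to E$, and we call the compact set
$g(M) \subset E$ its \emph{graph}.  The set $\M$ of all Riemannian
metrics is open and convex in the Fr\'echet space $\s$ of smooth
sections of $S^2T^*M$.  The $L^2$ metric assigns to $h \in \s \cong
T_g\M$ the norm
\begin{equation*}
  \|h\|_g := \left( \int_M \tr_g(h^2) \, d\mu_g \right)^{1/2},
\end{equation*}
where $\tr_g(hk) := \tr(g^{-1}hg^{-1}k)$ and $\mu_g = \sqrt{\det g}\,
|dx^1 \cdots dx^n|$ is the volume density of $g$.

Fix a smooth positive density $\mu$ on $M$ of total mass one.  For $a
\in E$ lying over $x \in M$, and $b,c \in S^2T^*_xM$, put
\begin{equation*}
  \langle b,c \rangle_a := \tr_a(bc) \, \frac{\mu_a}{\mu(x)},
  \qquad |b|_a := \langle b,b \rangle_a^{1/2}.
\end{equation*}
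This bilinear form depends smoothly on $a \in E$.  It is positive
definite, since $\tr_a(b^2) = \sum_{i,j} b_{ij}^2$ in an
$a$-orthonormal basis.  In this notation,
\begin{equation}\label{eq:norm}
  \|h\|_g^2 = \int_M |h(x)|_{g(x)}^2 \, d\mu(x).
\end{equation}

\subsection{The Distance Function}\label{sec:distance}

A \emph{path} is a piecewise $C^1$ curve $g_t$, $t \in [0,1]$, in
$\M$.  On each piece, $g_t(x)$ and its $t$-derivative $g_t'(x)$ are
jointly continuous in $(t,x)$, which justifies differentiating under
the integral signs below.  The length of a path is
\begin{equation*}
  L(g_t) := \int_0^1 \|g_t'\|_{g_t} \, dt,
\end{equation*}
and $d(g_0,g_1)$ is the infimum of the lengths of paths from $g_0$ to
$g_1$.  Since $\M$ is convex, $d$ is finite.  Constant, reversed and
concatenated paths show that $d$ is a pseudometric.

\section{$\M$ is a metric space}\label{sec:proof}

We first produce a family of Lipschitz functions on $\M$, and then
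choose one of them to separate two given metrics.

\subsection{Lipschitz continuity of averages over the graph}

\begin{lem}\label{lem:lipschitz}
  Let $f : E \to \R$ be smooth with compact support, and define
  \begin{equation*}
    F(g) := \int_M f(g(x)) \, d\mu(x).
  \end{equation*}
  Then there is a constant $C$ such that $|F(g_1) - F(g_0)| \leq C \,
  d(g_0,g_1)$ for all $g_0,g_1 \in \M$.
\end{lem}

\begin{proof}
  Let $\nabla f$ be the gradient of $f$ along the fibers of $E$, that
  is, $\langle \nabla f(a), b \rangle_a = \frac{d}{ds}\big|_{s=0}
  f(a+sb)$.  It is continuous and compactly supported, so $C :=
  \max_{a \in E} |\nabla f(a)|_a$ is finite.  Along any path $g_t$
  from $g_0$ to $g_1$, the Cauchy--Schwarz inequality, \eqref{eq:norm}
  and $\mu(M)=1$ give
  \begin{equation*}
    \left| \frac{d}{dt} F(g_t) \right|
    = \left| \int_M \langle \nabla f(g_t), g_t' \rangle_{g_t} \, d\mu \right|
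    \leq C \int_M |g_t'|_{g_t} \, d\mu
    \leq C \, \|g_t'\|_{g_t}.
  \end{equation*}
  Integrate over $t$ and take the infimum over paths.
\end{proof}

\subsection{Proof of the main result}

\begin{thm}\label{thm:main}
  The $L^2$ distance $d$ makes $\M$ into a metric space.
\end{thm}

\begin{proof}
  Let $g_0,g_1 \in \M$ differ at $x_0 \in M$.  Then $g_1(x_0)$ lies in
  the open set $E \setminus g_0(M)$.  Choose a smooth function $f \geq
  0$, compactly supported in this set, with $f(g_1(x_0)) = 1$.  We
  have $F(g_0) = 0$, while $F(g_1) > 0$ because $f \circ g_1$ is
  continuous, nonnegative, and positive at $x_0$.  By
  Lemma~\ref{lem:lipschitz}, $d(g_0,g_1) > 0$.
\end{proof}

\begin{rmk}\label{rmk:general}
  The formula for $\langle \cdot,\cdot \rangle_a$ played no role.  The
  same proof shows that the distance defined by \eqref{eq:norm}
  separates the smooth sections of any finite-dimensional fiber bundle
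  $E \to M$ with a Riemannian metric on its vertical tangent bundle.
  When the base is a point, this is the classical statement that the
  distance of a finite-dimensional Riemannian manifold separates
  points.
\end{rmk}

\begin{rmk}
  A short path in $\M$ may pass through metrics that are very large or
  nearly degenerate on part of $M$.  This does no harm above, because
  such values lie outside the support of $f$.  What matters is that
  the norm in the integrand of \eqref{eq:norm} is determined by the
  value $g(x)$.  For the $L^2$ metrics on spaces of curves and
  submanifolds in \cite{mm-vanishing,mm-curves}, the weight depends on
  the first derivatives of the immersion, and a cutoff on its values
  does not control these.
\end{rmk}

\section{An explicit lower bound for the distance}\label{sec:explicit}

The constant in Lemma~\ref{lem:lipschitz} depends on the bump
function.  At the price of a short computation, one can instead use
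Lipschitz functions given by a formula.  For a smooth vector field $X$
on $M$ and a measurable set $Y \subseteq M$, define the weighted
volume
\begin{equation*}
  \Vol_X(Y,g) := \int_Y \frac{d\mu_g}{1+g(X,X)}.
\end{equation*}
For $X=0$, the next proposition is Clarke's volume estimate \cite[\S
4.1]{clarke-metric}.  We follow his computation, the new point being
that the weight can be inserted without changing the constant.

\begin{prop}\label{prop:weighted}
  For all $X$ and $Y$ as above and all $g_0,g_1 \in \M$,
  \begin{equation}\label{eq:weighted}
    d(g_0,g_1) \geq \frac{4}{\sqrt{n}}
    \left| \sqrt{\Vol_X(Y,g_1)} - \sqrt{\Vol_X(Y,g_0)} \right|.
  \end{equation}
  If $g_0 \neq g_1$, the right-hand side is positive for some $X$ and
  $Y$.
\end{prop}

\begin{proof}
  For the inequality, we may assume that $Y$ has positive measure.
  Given a path $g_t$ from $g_0$ to $g_1$, write $h := g_t'$, $\nu_t :=
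  \mu_{g_t}/(1+g_t(X,X))$, and $V(t) := \nu_t(Y) > 0$.  By the formula
  for the derivative of a determinant, $\partial_t \nu_t = \frac12
  \lambda \nu_t$, where
  \begin{equation*}
    \lambda := \tr(g_t^{-1}h) - \frac{2h(X,X)}{1+g_t(X,X)}.
  \end{equation*}
  At a given point and time, choose a $g_t$-orthonormal basis
  $e_1,\dots,e_n$ with $X = re_1$ for some $r \geq 0$.  Then
  \begin{equation*}
    \lambda = \frac{1-r^2}{1+r^2} \, h_{11} + \sum_{i=2}^n h_{ii},
    \qquad \text{so} \qquad
    \lambda^2 \leq n \sum_{i=1}^n h_{ii}^2 \leq n \tr_{g_t}(h^2).
  \end{equation*}
  Since $\nu_t \leq \mu_{g_t}$, the Cauchy--Schwarz inequality yields
  \begin{equation*}
    \left| \frac{d}{dt} \sqrt{V} \right|
    = \frac{1}{4\sqrt{V}} \left| \int_Y \lambda \, d\nu_t \right|
    \leq \frac14 \left( \int_Y \lambda^2 \, d\nu_t \right)^{1/2}
    \leq \frac{\sqrt{n}}{4} \, \|h\|_{g_t}.
  \end{equation*}
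  Integrating over $t$ and taking the infimum over paths proves
  \eqref{eq:weighted}.

  Suppose that the right-hand side of \eqref{eq:weighted} vanishes for
  all $X$ and $Y$.  A continuous density is determined by its
  integrals over measurable sets, so
  \begin{equation*}
    \frac{\mu_{g_0}}{1+g_0(X,X)} = \frac{\mu_{g_1}}{1+g_1(X,X)}
  \end{equation*}
  for every $X$.  Taking $X=0$ gives $\mu_{g_0} = \mu_{g_1}$.  Hence
  $g_0(X,X) = g_1(X,X)$ for every $X$, and $g_0 = g_1$ by
  polarization.
\end{proof}

Proposition~\ref{prop:weighted} does not rely on
Section~\ref{sec:proof}, so it also gives a second, quantitative proof
of Theorem~\ref{thm:main}.

\end{document}
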